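\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand*{\C}{\mathrel{\mathsf{C}}}
\newcommand*{\D}{\mathrel{\mathsf{D}}}
\newcommand*{\sr}{\mathsf{s}}
\newcommand*{\rg}{\mathsf{r}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\dm}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Tight Groupoids of Arbitrary Pseudobases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the local bi-pseudobasis hypothesis from the Bice--Starling construction of locally Hausdorff tight groupoids. The hypothesis that remains is necessary, and is vacuous for partial orders. We also determine exactly when the construction recovers a given groupoid, and we prove universal properties for its actions and its C*-algebra.
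\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Exel's tight groupoid \cite{Exel2008} turns an inverse semigroup into an ample groupoid, and it can be used to rebuild an ample groupoid from its compact open bisections \cite{Exel2010}. Bice and Starling showed that the same idea reaches beyond ample groupoids once the natural order is replaced by a transitive relation $\prec$ standing for compact containment. In \cite{BSH} they obtained Hausdorff groupoids from inverse semigroups satisfying a shrinking axiom. In \cite{BS} they obtained locally Hausdorff groupoids from ordered groupoids. Dualities for more general spaces are known (e.g.\ \cite{LL,Bice,BK}), but these take joins or a cover relation as part of the data. The attraction of the tight construction is that the order alone determines the topology.

The main results of \cite{BS} are the construction of an \'etale groupoid $\LL(G)$ (Theorem 6.3 there) and the corresponding recovery theorem (Theorem 6.5 there). Both concern ordered groupoids that are \emph{local bi-pseudobases}, meaning roughly that the meet of a bounded pair can be approximated by finitely many elements. This fails for some very simple posets, and also for natural families of open sets (Examples \ref{Disc} and \ref{TwoSpaces}).

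Here we dispense with that hypothesis. Without it, points cannot be taken to be filters in $G$, or indeed subsets of $G$ of any kind (Example \ref{PathsNeeded}). We use connected sets of \emph{paths} in $G$ instead. The idea of letting zigzags stand in for missing meets is due to Spielberg \cite{Spielberg}, who used it to build ample groupoids from left cancellative categories that need not be finitely aligned.

\subsection*{Outline}

Paths are introduced in \S\ref{Words}. In \S\ref{Actions} we study actions of ordered groupoids on spaces, including an action on a Stone space which supplies all the compactness we need. The unit space of our groupoid is built in \S\ref{Spectrum} and the groupoid itself in \S\ref{Groupoid}. The key results are as follows.

\begin{itemize}
\item Every ordered groupoid $G$ that is an abstract pseudobasis has a locally compact locally Hausdorff \'etale groupoid $\LL(G)$ (Theorem \ref{Etale}). In particular, this applies to every ordered groupoid in the classical sense. For local bi-pseudobases we get back the groupoid of \cite{BS} (Corollary \ref{Agreement}).
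\item The pseudobasis axiom is necessary, and $\LL(G)$ recovers a groupoid from a representation of $G$ by bisections if and only if that representation is `exact' (Theorem \ref{Main}). No construction depending only on $G$ can recover a strictly larger class of representations (Remark \ref{Maximal}).
\item The actions of $\LL(G)$ are precisely the connected locally tight actions of $G$ (Theorem \ref{Universal}).
\item Adjoining a top unit to $G$ yields a groupoid with Hausdorff unit space, whose C*-algebra is universal for tight representations of $G$ by partial isometries (Theorem \ref{Hilbert}). This extends Exel's description of the C*-algebra of a tight groupoid to the non-ample case.
\end{itemize}

\section{Words and Paths}\label{Words}

We keep the notation of \cite{BS}. Given a transitive relation $\prec$ on a set $P$ and $Q,R\subseteq P$, let $Q^\succ=\{p:\exists q\in Q\ (p\prec q)\}$ and write $Q\prec R$ for $Q\subseteq R^\succ$. Elements are identified with singletons. The dense and compact cover relations are
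\begin{align*}
Q\D R\quad&\Leftrightarrow\quad\forall q\in Q^\succ\ \exists r\in R^\succ\ (r\prec q),\\
Q\C R\quad&\Leftrightarrow\quad Q\D F\prec R\text{ for some finite }F.
\end{align*}
We call $Q$ a \emph{lower set} if $Q^\succ\subseteq Q$. We call $Q$ \emph{connected} if any two of its elements are joined by a finite sequence in $Q$ whose consecutive terms are $\prec$-comparable.

\begin{dfn}
$(P,\prec)$ is an \emph{abstract pseudobasis} if $p^\succ\neq\emptyset$ for all $p\in P$ and
\[\tag{Shrinking}p\prec q\quad\Rightarrow\quad p\C F\prec q\text{ for some finite }F.\]
\end{dfn}

Every preorder is an abstract pseudobasis. In any abstract pseudobasis, $R\C Q$ implies $R\C F\prec Q$ for some finite $F$ (this is $\mathsf{C}$-Shrinking in \cite{BSH,BS}). Hence
\begin{equation}\label{Twice}
p\prec q\quad\Rightarrow\quad p\C F\prec F'\prec q\text{ for some finite }F,F'.
\end{equation}
A \emph{local bi-pseudobasis} must also satisfy $r'^\succ\cap s'^\succ\C r^\succ\cap s^\succ$ whenever $r'\prec r$, $s'\prec s$ and $r^\succ\cup s^\succ\subseteq p^\succ$ for some $p$. This is the condition we are going to do without.

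\begin{dfn}[{\cite[Proposition 4.4]{BS}}]
An \emph{ordered groupoid} is a groupoid $G$, with source and range maps $\sr$ and $\rg$, together with a transitive relation $\prec$ such that
\begin{enumerate}
\item $h\prec g$ implies $h^{-1}\prec g^{-1}$,
\item $g'\prec g$ and $h'\prec h$ imply $g'h'\prec gh$, when both products are defined,
\item $e\prec\rg(g)$ implies $e=\rg(h)$ for some $h\prec g$.
\end{enumerate}
\end{dfn}

\begin{center}
\textbf{Throughout, $G$ is a non-empty ordered groupoid with set of units $E$.}
\end{center}

By \cite[\S4]{BS}, $E$ is a lower set and each $e\prec\sr(g)$ is the source of exactly one $g|_e\prec g$. It follows that $\sr$ maps $g^\succ$ order isomorphically onto $\sr(g)^\succ$, and likewise for $\rg$. Thus
\[g\cdot e=\rg(g|_e)\]
defines an order isomorphism from $\sr(g)^\succ$ onto $\rg(g)^\succ$. By uniqueness of restrictions, $(gh)\cdot e=g\cdot(h\cdot e)$ when $gh$ is defined, and $h\cdot e=g\cdot e$ when $h\prec g$ and $e\prec\sr(h)$.

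A \emph{word} is any non-empty finite sequence $u=(g_n,\dots,g_1)$ in $G$, composable or not. Elements of $G$ count as words of length one. We put $\sr(u)=\sr(g_1)$ and $u^{-1}=(g_1^{-1},\dots,g_n^{-1})$, and we write $\ast$ for concatenation. By $v\prec u$ we mean that $v=(h_n,\dots,h_1)$ with $h_i\prec g_i$ for all $i$. Let
\[\dm{u}=\{e\in E:g_n\cdot(\cdots(g_1\cdot e))\text{ is defined}\}.\]
This is a lower set, and $v\prec u$ implies $\dm{v}\subseteq\dm{u}$. For a set of words $Q$, let $\dm{Q}=\bigcup_{q\in Q}\dm{q}$. More generally, for any sets $Y_u$ indexed by words, we write $Y_Q=\bigcup_{q\in Q}Y_q$. We extend $\C$ from units to words by
\[u\C Q\quad\Leftrightarrow\quad\dm{u}\D\dm{F}\text{ for some finite set of words }F\prec Q.\]

\begin{dfn}
For units, $e\leq d$ means $e\prec d$ or $e=d$. A word $(g_n,\dots,g_1)$ is a \emph{path} if, for each $i<n$, the units $\rg(g_i)$ and $\sr(g_{i+1})$ have a common $\leq$-upper bound. For $d\in E$, let $W_d$ be the set of paths $w$ with $\sr(w)\leq d$.
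\end{dfn}

Note that $v\prec w\in W_d$ implies $v\in W_d$. Also $W_d$ is closed under the operation
\[v\wedge w=w^{-1}\ast w\ast v^{-1}\ast v,\qquad\text{and}\qquad\dm{v\wedge w}=\dm{v}\cap\dm{w}.\]

\section{Actions}\label{Actions}

We identify partial maps with their graphs. We write $O\Subset N$ when $O\subseteq K\subseteq N$ for some compact $K$. Compact sets need not be Hausdorff.

\begin{dfn}
An \emph{action} of $G$ on a space $Y$ consists of an open cover $(Y_e)_{e\in E}$ and homeomorphisms $\theta_g:Y_{\sr(g)}\to Y_{\rg(g)}$ such that
\[\theta_g\theta_h=\theta_{gh}\ \text{ when $gh$ is defined}\qquad\text{and}\qquad\theta_g=\bigcup_{h\prec g}\theta_h.\]
For a word $u=(g_n,\dots,g_1)$, let $Y_u$ be the domain of $\theta_u=\theta_{g_n}\cdots\theta_{g_1}$.
\end{dfn}

Each $\theta_e$ is then the identity on $Y_e$, and we have $Y_u=\bigcup_{v\prec u}Y_v$ and $Y_{v\wedge w}=Y_v\cap Y_w$. For $y\in Y$, let $E_y=\{e\in E:y\in Y_e\}$. We consider the following properties of an action, where $e$ and $f$ range over $E$.
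\begin{align}
\tag{Hausdorff}\label{Haus}&\text{Each $Y_e$ is Hausdorff}.\\
\tag{Compact}\label{Comp}&e\prec f\text{ implies }Y_e\Subset Y_f.\\
\tag{Disjoint}\label{Disj}&Y_e\neq\emptyset,\text{ and }e^\succ\cap f^\succ=\emptyset\text{ implies }Y_e\cap Y_f=\emptyset.\\
\tag{Dense}\label{Dens}&\text{Each non-empty open set contains some }Y_e.\\
\tag{Connected}\label{Conn}&\text{Each $E_y$ is connected}.
\end{align}

Two of these are already enough to force the pseudobasis axiom.

\begin{prp}\label{Necessary}
If some action of $G$ satisfies \eqref{Comp} and \eqref{Disj}, then $G$ is an abstract pseudobasis.
\end{prp}

\begin{proof}
As $\emptyset\neq\theta_g=\bigcup_{h\prec g}\theta_h$, we have $g^\succ\neq\emptyset$. Take units $e\prec f$. The sets $Y_{f_1}$ with $f_1\prec f_2\prec f$ cover $Y_f$, so \eqref{Comp} gives finite $F_1\prec F_2\prec f$ with $Y_e\subseteq Y_{F_1}$. If $e'\prec e$ then $Y_{e'}$ meets $Y_{f_1}$ for some $f_1\in F_1$, so $e'$ and $f_1$ have a common lower bound. Thus $e\D F_1$ and hence $e\C F_2\prec f$. For general $p\prec q$, apply this to $\sr(p)\prec\sr(q)$ and use the order isomorphism $\sr:q^\succ\to\sr(q)^\succ$.
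\end{proof}

\begin{center}
\textbf{Until further notice, $G$ is also an abstract pseudobasis.}
\end{center}

For lower sets $A$ and $B$, the relation $A\D B$ now just says that every element of $A$ lies above some element of $B$.

\begin{dfn}
An action is \emph{locally tight} if, for all $d,e,f\in E$, $w\in W_d$ and $Q\subseteq W_d$,
\begin{align}
\tag{Regular}\label{Reg}e\prec f\leq d\quad&\Rightarrow\quad Y_d\cap\overline{Y_e}\subseteq Y_f,\\
\tag{Cover-to-Join}\label{CtJ}w\C Q\quad&\Rightarrow\quad Y_w\subseteq Y_Q.
\end{align}
It is \emph{tight} if $\overline{Y_e}\subseteq Y_f$ whenever $e\prec f$, and \eqref{CtJ} holds for all words $w$ and all sets of words $Q$.
\end{dfn}

The term `cover-to-join' is borrowed from \cite{DM}.

\begin{lem}\label{Closure}
If \eqref{Reg} holds and $v\prec w\in W_d$, then $Y_d\cap\overline{Y_v}\subseteq Y_w$.
\end{lem}

\begin{proof}
We use induction on length, the case of length one being \eqref{Reg}. Write $v=v'\ast h$ and $w=w'\ast g$, and take a unit $d'\geq\rg(g),\sr(w')$. Say $y_\lambda\to y\in Y_d$ with $y_\lambda\in Y_v$. Then $y\in Y_g$, by \eqref{Reg}, and $\theta_g(y)\in Y_{d'}$ is a limit of the points $\theta_g(y_\lambda)=\theta_h(y_\lambda)\in Y_{v'}$. By induction $\theta_g(y)\in Y_{w'}$, so $y\in Y_w$.
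\end{proof}

\begin{prp}\label{Automatic}
An action satisfying \eqref{Haus}, \eqref{Comp}, \eqref{Disj} and \eqref{Dens} is locally tight. Moreover, for every word $u$,
\begin{equation}\label{DenseWord}
\text{each non-empty open }N\subseteq Y_u\text{ contains }Y_e\text{ for some }e\in\dm{u}.
\end{equation}
\end{prp}

\begin{proof}
If $e\prec\sr(g)$ then $\theta_g[Y_e]=Y_{g\cdot e}$, because $\theta_{g|_e}\subseteq\theta_g$. So $Y_e\subseteq Y_u$ for all $e\in\dm{u}$.

We prove \eqref{DenseWord} by induction. If $u=g$, take $Y_f\subseteq N$ and then use \eqref{Disj} to get $e\prec f,\sr(g)$. If $u=u'\ast g$, first take $e_0\prec\sr(g)$ with $Y_{e_0}\subseteq N$, so that $Y_{g\cdot e_0}\subseteq Y_{u'}$. By induction we have $f\in\dm{u'}$ with $Y_f\subseteq Y_{g\cdot e_0}$, and \eqref{Disj} gives $f'\prec f,g\cdot e_0$. Then $e=g^{-1}\cdot f'$ works.

Compact subsets of $Y_d$ are closed in $Y_d$, so \eqref{Reg} holds. Now say $w\in W_d$ and $\dm{w}\D\dm{F}$, for finite $F\prec Q\subseteq W_d$. By \eqref{DenseWord}, each non-empty open subset of $Y_w$ contains $Y_f$ for some $f\in\dm{F}$, and hence meets $Y_F$. So $Y_w\subseteq Y_d\cap\overline{Y_F}\subseteq Y_Q$, by Lemma \ref{Closure}.
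\end{proof}

To produce actions, we start with clopen sets and shrink them. A \emph{clopen system} on a compact Hausdorff space $\Omega$ consists of clopen sets $(\Omega_e)_{e\in E}$ and homeomorphisms $\alpha_g:\Omega_{\sr(g)}\to\Omega_{\rg(g)}$ such that, with $\Omega_u$ denoting the domain of $\alpha_u=\alpha_{g_n}\cdots\alpha_{g_1}$,
\begin{itemize}
\item $\alpha_g\alpha_h=\alpha_{gh}$ when $gh$ is defined, and $\alpha_h\subseteq\alpha_g$ when $h\prec g$,
\item $\Omega_u\subseteq\Omega_Q$ whenever $u\C Q$ and $Q$ is finite.
\end{itemize}

\begin{lem}\label{Clopen}
For any clopen system, $\theta_g=\bigcup_{h\prec g}\alpha_h$ defines an action of $G$ on an open set $Y\subseteq\Omega$, and $Y_u=\bigcup_{v\prec u}\Omega_v\subseteq\Omega_u$ for all words $u$.
\end{lem}

\begin{proof}
Put $Y_f=\bigcup_{e\prec f}\Omega_e$ and $Y=\bigcup_{f\in E}Y_f$. Then $\theta_g$ is the restriction of $\alpha_g$ to $Y_{\sr(g)}$ and has range $Y_{\rg(g)}$, so $\theta_g\theta_h=\theta_{gh}$. If $e\prec f$, take $e\C F\prec F'\prec f$ as in \eqref{Twice} to get $\Omega_e\subseteq\Omega_F\subseteq Y_{F'}$. Thus $Y_f=\bigcup_{f'\prec f}Y_{f'}$ and hence $\theta_g=\bigcup_{h\prec g}\theta_h$. Finally, $v\prec u$ implies $\theta_v\subseteq\alpha_v\subseteq\theta_u\subseteq\alpha_u$, which gives the last claim.
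\end{proof}

Give $E$ the topology whose open sets are the lower sets, and let $Z$ be the Stone space of its algebra of regular open sets. (For posets this is the usual Boolean completion, whose relevance to tight spectra is noted in \cite{BSH}.) Each lower set $A\subseteq E$ determines a clopen set $[A]\subseteq Z$ via the interior of its closure. Every clopen set has this form, $A\mapsto[A]$ preserves finite unions and binary intersections, and
\[[A]\subseteq[B]\quad\Leftrightarrow\quad A\D B.\]
So the order isomorphism $e\mapsto g\cdot e$ induces a homeomorphism $\alpha_g:[\sr(g)^\succ]\to[\rg(g)^\succ]$, which sends $[A]$ to $[g\cdot A]$ for all lower sets $A\subseteq\sr(g)^\succ$. The domain of $\alpha_u$ is
\[Z_u=[\dm{u}],\]
and these maps form a clopen system. We call the action obtained from Lemma \ref{Clopen} the \emph{Stone action}. We denote it by $\sigma$, its space by $\Sigma$ and the domain of $\sigma_u$ by $\Sigma_u$.

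\begin{prp}\label{Stone}
For any word $u$ and set of words $Q$,
\begin{align}
\label{CStone}u\C Q\quad&\Leftrightarrow\quad Z_u\subseteq\Sigma_Q,\\
\label{WordShrink}u\C Q\quad&\Rightarrow\quad u\C F\prec Q\text{ for some finite }F.
\end{align}
The action obtained from any clopen system is tight. The Stone action also satisfies \eqref{Haus}, \eqref{Comp}, \eqref{Disj} and \eqref{Dens}.
\end{prp}

\begin{proof}
As $Z_u$ is compact and $\Sigma_Q=\bigcup_{v\prec Q}Z_v$, we have $Z_u\subseteq\Sigma_Q$ iff $Z_u\subseteq Z_F$ for some finite $F\prec Q$. This is \eqref{CStone}. Using $\Sigma_Q=\bigcup_{v\prec Q}\Sigma_v$ instead gives \eqref{WordShrink}.

For any clopen system, $e\prec f$ implies $\overline{Y_e}\subseteq\Omega_e\subseteq Y_f$, while $u\C F\prec Q$ with $F$ finite implies $Y_u\subseteq\Omega_F\subseteq Y_Q$. This proves tightness, \eqref{Haus} and \eqref{Comp}.

Next, $[A]\neq\emptyset$ iff $A\neq\emptyset$. So $\Sigma_e\neq\emptyset$, and \eqref{Disj} follows from $\Sigma_e\cap\Sigma_f\subseteq[e^\succ\cap f^\succ]$. Lastly, a non-empty open set contains some non-empty $[A]$, which contains $\Sigma_e$ for any $e\in A$.
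\end{proof}

\section{The Locally Tight Spectrum}\label{Spectrum}

A point will be described by listing the paths that can be followed from it.

\begin{dfn}
A set $T$ of paths is \emph{locally tight} if
\begin{enumerate}
\item a path $w$ is in $T$ iff $v\prec w$ for some $v\in T$,
\item $\sr(w)\in T$ for all $w\in T$, and $T\cap E$ is non-empty and connected,
\item for all $d\in T\cap E$ and $v,w\in T\cap W_d$, we have $v\wedge w\in T$ and $w\not\C W_d\setminus T$.
\end{enumerate}
The \emph{locally tight spectrum} $\LL^0$ is the set of all locally tight sets, with the topology generated by
\[O_w=\{T\in\LL^0:w\in T\}\qquad\text{and}\qquad N^d_v=\{T\in O_d:v\C W_d\setminus T\},\]
where $w$ is a path, $d\in E$ and $v\in W_d$.
\end{dfn}

Given a locally tight action on $Y$ and $y\in Y_d$, we define
\[\varphi_d(y)=\{w\text{ a path}:y\in Y_w\text{ and $\sr(w)$ is in the component of $d$ in }E_y\}.\]
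For the Stone action we write $\psi_d$ in place of $\varphi_d$.

\begin{lem}\label{Continuous}
The map $\varphi_d$ is continuous from $Y_d$ to $O_d$, and
\begin{equation}\label{Trace}
\varphi_d(y)\cap W_d=\{w\in W_d:y\in Y_w\}.
\end{equation}
\end{lem}

\begin{proof}
If $w\in W_d$ and $y\in Y_w$, then $\sr(w)\in E_y$ and $\sr(w)\leq d$, which gives \eqref{Trace}. Let $T=\varphi_d(y)$. Conditions (1) and (2) are clear. Any $c\in T\cap E$ is joined to $d$ by a finite sequence of comparable units in $E_y$, so
\begin{equation}\label{Rebase}
\varphi_c=\varphi_d\text{ on a neighbourhood of }y.
\end{equation}
Thus (3) follows from \eqref{Trace} for $c$, the equality $Y_{v\wedge w}=Y_v\cap Y_w$ and \eqref{CtJ}.

For continuity at $y$, \eqref{Rebase} lets us consider only those subbasic neighbourhoods $O_w$ and $N^d_v$ of $T$ with $v,w\in W_d$. First, $\varphi_d^{-1}[O_w]=Y_w$ is open. Next, if $T\in N^d_v$ then \eqref{WordShrink} gives finite $F$ with $v\C F\prec W_d\setminus T$. By Lemma \ref{Closure}, $Y_d\setminus\overline{Y_F}$ is a neighbourhood of $y$. Every $y'$ in it satisfies $F\subseteq W_d\setminus\varphi_d(y')$, and hence $\varphi_d(y')\in N^d_v$.
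\end{proof}

\begin{lem}\label{Onto}
The map $\psi_d$ is onto $O_d$, and each $T\in O_d$ is determined by $T\cap W_d$.
\end{lem}

\begin{proof}
Fix $T\in O_d$. Say $z\in\Sigma$ \emph{represents $T$ at} a unit $c\in T$ if
\[T\cap W_c=\{w\in W_c:z\in\Sigma_w\}.\]
Such a $z$ always exists. Indeed, by (3) and \eqref{CStone}, the compact sets $Z_w\setminus\Sigma_{W_c\setminus T}$, for $w\in T\cap W_c$, are non-empty and downwards directed. Let $z$ lie in all of them. Then $z\notin\Sigma_w$ for $w\in W_c\setminus T$. For $w\in T\cap W_c$, (1) gives $v\prec w$ in $T$, so $z\in Z_v\subseteq\Sigma_w$.

Next we claim that if $z$ represents $T$ at $c$, then it does so at any unit $c'\in T$ comparable with $c$. If $c'\prec c$, this holds because $W_{c'}\subseteq W_c$. If $c\prec c'$, let $z'$ represent $T$ at $c'$, noting that $z,z'\in\Sigma_c$. For $w\in W_{c'}$ we have $w\ast c\in W_c\subseteq W_{c'}$ and $\Sigma_{w\ast c}=\Sigma_w\cap\Sigma_c$. Therefore
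\[z\in\Sigma_w\quad\Leftrightarrow\quad w\ast c\in T\quad\Leftrightarrow\quad z'\in\Sigma_w\quad\Leftrightarrow\quad w\in T,\]
which proves the claim.

Now let $z$ represent $T$ at $d$. By (2) and the claim, $z$ represents $T$ at every unit of $T$. So $T\cap E$ is a connected subset of $E_z$. If $e\in E_z$ is comparable with some $c\in T\cap E$, then $e\in T$: for $e\prec c$ use $e\in W_c$, and for $c\prec e$ use (1). Thus $T\cap E$ is the component of $d$ in $E_z$. As $w\in T$ implies $\sr(w)\in T$, we conclude that $T=\psi_d(z)$. Both statements follow, since the only requirement on $z$ was that it represent $T$ at $d$.
\end{proof}

\begin{thm}\label{LCLH}
Each $O_d$ is locally compact and Hausdorff, and $O_v\Subset O_w$ for all paths $v\prec w$. If a locally tight action satisfies \eqref{Comp}, then $\varphi_d:Y_d\to O_d$ is a closed map.
\end{thm}

\begin{proof}
Take distinct $T,T'\in O_d$. By Lemma \ref{Onto}, after swapping them if necessary, we have $w\in W_d\cap T\setminus T'$. Take $v\prec w$ in $T$. Then $T\in O_v$ and $T'\in N^d_v$, and these sets are disjoint by (3). So $O_d$ is Hausdorff.

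If $v\prec w$ and $d=\sr(w)$, then
\[O_v=\psi_d[\Sigma_v]\subseteq\psi_d[Z_v]\subseteq\psi_d[\Sigma_w]=O_w,\]
and $\psi_d[Z_v]$ is compact. The sets $O_e$ with $e\prec d$ cover $O_d$, so $O_d$ is locally compact.

Any compact $K\subseteq O_d$ is closed in $O_d$ and lies in $O_F$ for some finite $F\prec d$. So $\varphi_d^{-1}[K]$ is closed in $Y_d$ and contained in $Y_F\Subset Y_d$, and hence is compact. A continuous map into a locally compact Hausdorff space is closed if preimages of compact sets are compact.
\end{proof}

\begin{thm}\label{Beta}
There is an action $\beta$ of $G$ on $\LL^0$ such that $\beta_w$ has domain $O_w$ for every path $w$ and, for every locally tight action $\theta$,
\begin{equation}\label{Equivariant}
\beta_g\circ\varphi_{\sr(g)}=\varphi_{\rg(g)}\circ\theta_g.
\end{equation}
This action is locally tight and satisfies \eqref{Haus}, \eqref{Comp}, \eqref{Disj}, \eqref{Dens} and \eqref{Conn}.
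\end{thm}

\begin{proof}
If $w\in W_{\rg(g)}$ then $w\ast g\in W_{\sr(g)}$. So for $y\in Y_g$, \eqref{Trace} gives
\[w\in\varphi_{\rg(g)}(\theta_g(y))\quad\Leftrightarrow\quad w\ast g\in\varphi_{\sr(g)}(y).\]
Applying this to the Stone action and using Lemma \ref{Onto}, we see that for each $T\in O_{\sr(g)}$ there is exactly one $\beta_g(T)\in O_{\rg(g)}$ with
\[\beta_g(T)\cap W_{\rg(g)}=\{w\in W_{\rg(g)}:w\ast g\in T\}.\]
The same equivalence then gives \eqref{Equivariant} in general. As $\psi_{\sr(g)}$ is a closed continuous surjection, it is a quotient map, so $\beta_g$ is continuous. The product law passes from $\sigma$ to $\beta$, so $\beta_g$ is a homeomorphism with inverse $\beta_{g^{-1}}$. If $e\prec d$ then $\psi_e$ is a restriction of $\psi_d$, so $\beta_g=\bigcup_{h\prec g}\beta_h$ also follows from the same law for $\sigma$.

Let $w=(g_n,\dots,g_1)$ be a path and $T=\psi_{\sr(g_1)}(z)$. As $\rg(g_1)$ and $\sr(g_2)$ have a common upper bound, $\beta_{g_1}(T)=\psi_{\rg(g_1)}(\sigma_{g_1}(z))$ contains $\sr(g_2)$ iff $\sigma_{g_1}(z)\in\Sigma_{g_2}$, in which case it equals $\psi_{\sr(g_2)}(\sigma_{g_1}(z))$. Continuing along $w$, we find that $\beta_w(T)$ is defined iff $z\in\Sigma_w$, that is, iff $T\in O_w$.

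Theorem \ref{LCLH} gives \eqref{Haus} and \eqref{Comp}, while (2) gives \eqref{Conn}. For \eqref{Disj}, note that $O_e=\psi_e[\Sigma_e]\neq\emptyset$, and that $\psi_e(z)\in O_f$ implies $z\in\Sigma_e\cap\Sigma_f$. If $N\subseteq O_d$ is open and non-empty, \eqref{DenseWord} gives $e\prec d$ with $\Sigma_e\subseteq\psi_d^{-1}[N]$, so $O_e\subseteq N$. This proves \eqref{Dens}, and local tightness now follows from Proposition \ref{Automatic}.
\end{proof}

From now on $O_u$ denotes the domain of $\beta_u$ for any word $u$.

The next example shows that paths cannot be avoided.

\begin{xpl}\label{PathsNeeded}
Let $G$ have units $a_n,b_n$ ($n\in\mathbb{N}$) and $e,f,f',d$, together with arrows $g:e\to f$ and $g_n:a_n\to b_n$ and their inverses. Let $\prec$ be the partial order generated by
\[a_n\prec e,\qquad b_n\prec f\prec d,\qquad b_{2n}\prec f'\prec d,\qquad g_n^{\pm1}\prec g^{\pm1}.\]
Take any action satisfying \eqref{Haus}, \eqref{Comp} and \eqref{Disj}. The sets $Y_f\cap Y_{f'}$ and $Y_f\setminus Y_{f'}$ are compact, and each contains infinitely many of the disjoint non-empty open sets $Y_{b_n}$. So each contains a point lying in no $Y_{b_n}$. Applying $\theta_g^{-1}$ yields distinct $y,y'$ with $E_y=E_{y'}=\{e\}$. No element of $G$ tells these points apart, but the path $(f',g)$ does.
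\end{xpl}

\section{The Locally Tight Groupoid}\label{Groupoid}

Take any action $\theta$ of $G$ on $Y$. In this paragraph and the next we also admit the empty word, which acts as the identity. A \emph{move} on a word is one of the following operations, or its reverse:
\begin{itemize}
\item replace consecutive entries $g,h$ by $gh$, when this is defined;
\item replace an entry $h$ by some $g\succ h$;
\item delete an entry that is a unit.
\end{itemize}
For $y\in Y_u$, the \emph{germ} $[u,y]$ is the set of pairs $(u',y)$ such that $u'$ can be reached from $u$ by finitely many moves, passing only through words whose domains contain $y$. Such moves do not change $\theta_u(y)$, and they reduce $u^{-1}\ast u$ to the empty word. So the germs form a groupoid $G\ltimes Y$ with unit space $Y$, where
\[\sr[u,y]=y,\qquad\rg[u,y]=\theta_u(y),\qquad[u',\theta_u(y)][u,y]=[u'\ast u,y].\]

Only finitely many words occur in a sequence of moves, so $\{y:[u,y]=[u',y]\}$ is open. Hence the sets $\Theta(u,N)=\{[u,y]:y\in N\}$, for open $N\subseteq Y_u$, form a basis for a topology in which $\sr$ maps $\Theta(u,N)$ homeomorphically onto $N$. The operations are continuous because
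\[\Theta(u,N)^{-1}=\Theta(u^{-1},\theta_u[N])\quad\text{and}\quad\Theta(u',Y_{u'})\Theta(u,N)=\Theta(u'\ast u,N\cap Y_{u'\ast u}).\]
Thus $G\ltimes Y$ is an \'etale groupoid. It is covered by the open bisections $\Theta_u=\Theta(u,Y_u)$, with $u$ non-empty.

\begin{dfn}
The \emph{locally tight groupoid} of $G$ is $\LL(G)=G\ltimes\LL^0$.
\end{dfn}

\begin{thm}\label{Etale}
$\LL(G)$ is a locally compact locally Hausdorff \'etale groupoid. If $\prec$ is reflexive, it has a basis of compact open bisections.
\end{thm}

\begin{proof}
$\LL(G)$ is locally homeomorphic to $\LL^0$, so the first statement follows from Theorem \ref{LCLH}. If $\prec$ is reflexive, each $O_d$ is a compact Hausdorff space whose points are separated by the compact open sets $(O_w)_{w\in W_d}$, so it is zero-dimensional.
\end{proof}

Recall that an action of an \'etale groupoid $X$ on a space $Y$ consists of a continuous anchor map $\varphi:Y\to X^{(0)}$ and a continuous product $xy$, defined when $\sr(x)=\varphi(y)$, with $\varphi(xy)=\rg(x)$, $\varphi(y)y=y$ and $(x'x)y=x'(xy)$. The next result says that $\LL(G)$ is a groupoid model, in the terminology of \cite{Meyer}. Related results for inverse semigroups appear in \cite{BEM,LV}.

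\begin{thm}\label{Universal}
For any space $Y$, the formula $\theta_g(y)=[g,\varphi(y)]y$ gives a bijection between the actions of $\LL(G)$ on $Y$ and the connected locally tight actions of $G$ on $Y$.
\end{thm}

\begin{proof}
Given an action of $\LL(G)$, the formula defines an action of $G$ with $Y_u=\varphi^{-1}[O_u]$. It is connected and locally tight because $\beta$ is. Moreover $\varphi(y)$ is the set of paths $w$ with $y\in Y_w$, and $[u,\varphi(y)]y=\theta_u(y)$. So $\theta$ determines the original action.

Conversely, let $\theta$ be connected and locally tight. The maps $\varphi_d$ then agree on overlaps, so they combine to give a continuous $\varphi:Y\to\LL^0$ with $\varphi^{-1}[O_d]=Y_d$. By \eqref{Equivariant}, $\varphi^{-1}[O_u]=Y_u$ for all words $u$. Thus any sequence of moves allowed at $\varphi(y)$ is allowed at $y$, and $[u,\varphi(y)]y=\theta_u(y)$ is well defined. This is an action of $\LL(G)$, which is continuous because each $\theta_u$ is.
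\end{proof}

For operator algebras one wants a Hausdorff unit space. This can always be arranged within the same construction. Let $G^1$ be $G$ together with a new unit $1$, where $e\prec1$ iff $e\in E^\succ$. Then $G^1$ is an ordered groupoid and, by (Shrinking) in $G$, an abstract pseudobasis. It need not be a local bi-pseudobasis even when $G$ is.

\begin{cor}\label{Top}
The unit space of $\LL(G^1)$ is Hausdorff, and the actions of $\LL(G^1)$ correspond to the tight actions of $G$.
\end{cor}

\begin{proof}
Actions of $G$ and of $G^1$ are the same thing, with $Y_1=Y$. They are all connected as actions of $G^1$, since each $e\in E_y\setminus\{1\}$ has some $f\in E_y$ with $f\prec e,1$. In particular, the unit space is $O_1$, which is Hausdorff. By Theorem \ref{Universal}, it remains to show that an action is tight for $G$ iff it is locally tight for $G^1$.

If $v\prec u$, where $u$ is a word in $G^1$, then $v$ is a word in $G$ and also a path in $W_1$. If $u\C Q$ then \eqref{WordShrink} gives finite $F\prec Q$ with $v\C F$ for all $v\prec u$. As $Y_u=\bigcup_{v\prec u}Y_v$, both versions of \eqref{CtJ} are therefore equivalent to its restriction to words lying below other words.

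The closure condition for tight actions clearly implies \eqref{Reg} for $G^1$. Conversely, say the action is locally tight for $G^1$ and $e\prec f$ in $E$. Take $e\C F\prec F'\prec f$ as in \eqref{Twice}. As $F'\prec1$, we get $\overline{Y_e}\subseteq\overline{Y_F}\subseteq Y_{F'}\subseteq Y_f$.
\end{proof}

\section{Exact Representations}\label{Exact}

\begin{center}
\textbf{In this section, $G$ is again an arbitrary non-empty ordered groupoid.}
\end{center}

\begin{dfn}
A \emph{representation} of $G$ on an \'etale groupoid $X$ is a family of open bisections $(U_g)_{g\in G}$ such that
\[U_gU_h=U_{gh}\ \text{ when $gh$ is defined},\qquad U_g=\bigcup_{h\prec g}U_h\qquad\text{and}\qquad X^{(0)}=\bigcup_{e\in E}U_e.\]
\end{dfn}

A representation induces an action on $Y=X^{(0)}$, with $Y_e=U_e$ and $\theta_g(\sr(x))=\rg(x)$ for $x\in U_g$. We say that the representation has a property from \S\ref{Actions} if this action does. It also induces a functor
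\[\kappa:G\ltimes Y\to X,\]
which sends $[(g_n,\dots,g_1),y]$ to the element of $U_{g_n}\cdots U_{g_1}$ with source $y$. Note that $\kappa$ is a local homeomorphism.

\begin{dfn}
A representation is \emph{exact} if it satisfies \eqref{Haus}, \eqref{Comp}, \eqref{Disj}, \eqref{Dens}, \eqref{Conn} and
\begin{align}
\tag{Separating}\label{Sepa}&\text{The sets $Y_w$, for paths $w$, distinguish the points of $Y$}.\\
\tag{Presenting}\label{Pres}&\text{The functor $\kappa$ is bijective}.
\end{align}
\end{dfn}

So \eqref{Pres} says that the bisections $U_g$ generate $X$, subject only to the relations visible in $G$. A simple test for it is given in Proposition \ref{Test} below.

\begin{thm}\label{Main}
The following are equivalent.
\begin{enumerate}
\item $G$ is an abstract pseudobasis.
\item $G$ has a representation satisfying \eqref{Comp} and \eqref{Disj}.
\item $G$ has an exact representation on a locally compact locally Hausdorff \'etale groupoid.
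\end{enumerate}
In this case, a representation $U$ on $X$ is exact if and only if there is an isomorphism of topological groupoids $X\to\LL(G)$ taking each $U_g$ onto $\Theta_g$. This isomorphism is unique.
\end{thm}

\begin{proof}
Certainly (3) implies (2), and (2) implies (1) by Proposition \ref{Necessary}. Assume (1). Then $(\Theta_g)_{g\in G}$ is a representation on $\LL(G)$ inducing $\beta$. It satisfies \eqref{Sepa} and \eqref{Pres} by construction, and the other conditions by Theorem \ref{Beta}. This proves (3), as well as the `if' part of the last claim.

Now let $U$ be exact and $Y=X^{(0)}$. By Proposition \ref{Automatic}, the induced action is locally tight. As it is connected, we have a continuous equivariant map $\varphi:Y\to\LL^0$ with $\varphi^{-1}[O_w]=Y_w$ for all paths $w$, as in Theorem \ref{Universal}. By \eqref{Sepa}, $\varphi$ is injective. By Theorem \ref{LCLH}, its restriction $\varphi_d:Y_d\to O_d$ is closed. By \eqref{DenseWord} for $\beta$, each non-empty open subset of $O_d$ contains some $O_e$ with $e\prec d$, and hence contains $\varphi_d[Y_e]\neq\emptyset$. So $\varphi_d$ has dense closed range and is thus a homeomorphism onto $O_d$.

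It follows that $\varphi$ is an equivariant homeomorphism, so $G\ltimes Y\cong\LL(G)$. By \eqref{Pres}, $\kappa$ is an isomorphism too, and combining these gives the required map. Any such isomorphism must send a unit $y$ to the set of paths $w$ with $y\in Y_w$. It is then determined on each product $U_{g_n}\cdots U_{g_1}$, and these products cover $X$.
\end{proof}

For a representation $U$ on $X$ and $x\in X$, let $G_x=\{g\in G:x\in U_g\}$.

\begin{prp}\label{Test}
A representation satisfies \eqref{Conn}, \eqref{Sepa} and \eqref{Pres} provided that
\begin{enumerate}
\item[(a)] each $G_x$ is non-empty and connected, and $x\mapsto G_x$ is injective,
\item[(b)] whenever $xy$ is defined, so is $gh$ for some $g\in G_x$ and $h\in G_y$.
\end{enumerate}
Moreover, \textup{(b)} is automatic if each $G_x$ is non-empty and downwards directed.
\end{prp}

\begin{proof}
For a unit $y$, the order preserving map $\sr$ takes $G_y$ onto $E_y$, so $E_y$ is connected.

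Say $y,y'$ are units with $E_y=E_{y'}$, and take $h\prec g$ in $G_y$. Then $y'\in U_{\sr(h)}$, so $U_h$ and $U_g$ have the same element with source $y'$. Thus $h\in G_{y'}$ iff $g\in G_{y'}$. As $G_y$ is connected and meets $G_{y'}$, it follows that $G_y\subseteq G_{y'}$. By symmetry $G_y=G_{y'}$, so $y=y'$. This proves \eqref{Sepa}.

As $G_x$ is connected, $\lambda(x)=[g,\sr(x)]$ does not depend on the choice of $g\in G_x$. By (b), $\lambda$ preserves products. Also $\kappa\lambda$ is the identity, while $\lambda\kappa$ fixes the germs $[g,y]$, which generate $G\ltimes Y$. This proves \eqref{Pres}.

For the last statement, let $z=\sr(x)=\rg(y)$, $g\in G_x$ and $h\in G_y$. Directedness gives $e\in G_z$ with $e\prec\sr(g),\rg(h)$. Then $g|_e\in G_x$ and $(h^{-1}|_e)^{-1}\in G_y$ are composable.
\end{proof}

\begin{cor}\label{Agreement}
If $G$ is a local bi-pseudobasis, then $\LL(G)$ is isomorphic to the locally tight groupoid of \cite{BS}.
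\end{cor}

\begin{proof}
The points of the groupoid in \cite{BS} are the non-empty filters $T\subseteq G$ such that $h\not\C g^\succ\setminus T$ whenever $h\prec g$ in $T$. By \cite[Proposition 3.3, Theorem 6.3 and the comments following it]{BS}, the sets $O^g=\{T:g\in T\}$ are non-empty open Hausdorff bisections, $O^gO^h=O^{gh}$ when $gh$ is defined, and every non-empty open set contains some $O^g$. So they form a representation satisfying \eqref{Haus} and \eqref{Dens}. As $G_T=T$ is a filter, \eqref{Disj} holds and Proposition \ref{Test} applies.

For \eqref{Comp}, take $e\prec f$ and then $e\C F\prec F'\prec f$ as in \eqref{Twice}. The condition on $T$ above gives $O^e\subseteq\bigcup_{f_1\in F}O^{f_1}$. By \cite[Theorem 2.11]{BS}, $O^{f_1}\Subset O^{f_2}$ whenever $f_1\prec f_2\prec f$, so $O^e\Subset O^f$. The representation is therefore exact and Theorem \ref{Main} applies.
\end{proof}

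\begin{cor}\label{Concrete}
Let $G$ be a groupoid of non-empty open Hausdorff bisections of an \'etale groupoid $X$, under the set product, which is an ordered groupoid with respect to $\Subset$. Assume that every non-empty open set contains a member of $G$, that each $g\in G$ is the union of the members $h\Subset g$, and that \textup{(a)} and \textup{(b)} above hold. Then $X\cong\LL(G)$.
\end{cor}

\begin{proof}
Put $U_g=g$. If two members of $G$ intersect, their intersection contains a member $k$, and any $k'\Subset k$ in $G$ is a common lower bound. So \eqref{Disj} holds. The other conditions for exactness follow from the hypotheses and Proposition \ref{Test}.
\end{proof}

When each $G_x$ is a filter, this is \cite[Theorem 6.5]{BS}. Similarly, a concrete pseudobasis $P$ of a locally compact Hausdorff space gives an exact representation of $P^1$, so Theorem \ref{Main} also includes the recovery of spaces in \cite{BSH}. We do not claim to include the groupoid construction of \cite{BSH}, which makes the whole groupoid Hausdorff.

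\begin{xpl}\label{Disc}
Let $Y$ be the closed unit disc and $\Gamma$ any group of rotations, taken with the discrete topology. Let $P$ consist of $Y$ itself, the open discs whose closures miss the boundary circle, and the caps
\[\{y\in Y:y\cdot n>-c\},\qquad\text{for }|n|=1\text{ and }0<c<\tfrac14.\]
The bisections $\{\gamma\}\times p$ of the transformation groupoid $\Gamma\ltimes Y$, for $\gamma\in\Gamma$ and $p\in P$, form an ordered groupoid $G$. Corollary \ref{Concrete} applies, with connectedness and (b) witnessed by the bisections $\{\gamma\}\times Y$. So $\LL(G)\cong\Gamma\ltimes Y$.

However, $G$ is not a local bi-pseudobasis. The intersection of two perpendicular caps meets the circle in an arc of length less than $\pi$, so it contains no cap. Their common lower bounds are therefore discs, and finitely many of these cannot be dense in the intersection of two slightly smaller caps.
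\end{xpl}

\begin{rmk}\label{Maximal}
Theorem \ref{Main} is as strong as a recovery theorem of this kind can be. Suppose $G$ has a representation satisfying \eqref{Comp} and \eqref{Disj}, on a groupoid that may or may not be locally Hausdorff. Then the same $G$ also has an exact representation, unique up to isomorphism. So a construction that depends only on $G$ and recovers all exact representations cannot recover any other. The following example shows that the underlying groupoids really can differ.
\end{rmk}

\begin{xpl}\label{TwoSpaces}
Let $A,B,C$ be disjoint infinite discrete spaces, and let ${}^+$ denote one-point compactification. Let $Y=A^+\sqcup B^+\sqcup C^+$, and let $Y'$ be the non-Hausdorff space obtained by gluing $(A\cup B)^+$ to $(A\cup C)^+$ along $A$. The isolated points of $Y$, together with $A^+\cup B^+$ and $A^+\cup C^+$, form a poset $P$ of compact open sets. The same poset is represented on $Y'$ by the isolated points together with $(A\cup B)^+$ and $(A\cup C)^+$.

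The representation on $Y'$ is exact, while that on $Y$ fails only \eqref{Conn}. Now add the whole space to $P$ as a top element. The resulting poset is not a local bi-pseudobasis. Its representation on $Y$ is exact, while that on $Y'$ fails only \eqref{Haus}.
\end{xpl}

\section{Tight Representations on Hilbert Space}\label{Operators}

\begin{center}
\textbf{From now on, $G$ is an abstract pseudobasis and $X=\LL(G^1)$.}
\end{center}

Adjoining $1$ creates no new germs and no new relations between germs, so $X=G\ltimes X^{(0)}$. In this section, $\beta_u$, $O_u$ and $\Theta_u$ refer to $X$. If the unit space of $\LL(G)$ is already Hausdorff, then putting $U_1=\LL^0$ extends its canonical representation to an exact representation of $G^1$. In that case $X\cong\LL(G)$, by Theorem \ref{Main}.

For a word $u$ in $G$ and $a\in C_c(O_u)$, let $a\delta_u$ be the function on $X$ that takes $[u,T]$ to $a(T)$ and vanishes off $\Theta_u$. By partitions of unity, these functions span the usual convolution algebra of $X$. Its enveloping C*-algebra is $C^*(X)$ (see \cite{Exel2008} or \cite[\S2]{Neshveyev}).

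Given operators $(v_g)_{g\in G}$ and a word $u=(g_n,\dots,g_1)$, let $v_u=v_{g_n}\cdots v_{g_1}$ and $p_u=v_u^*v_u$.

\begin{dfn}
Bounded operators $(v_g)_{g\in G}$ on a Hilbert space $H$ form a \emph{tight representation} of $G$ if
\begin{enumerate}
\item[(T1)] $v_g^*=v_{g^{-1}}$, $v_gv_h=v_{gh}$ when $gh$ is defined, and $v_h=v_gv_{\sr(h)}$ when $h\prec g$,
\item[(T2)] the operators $p_u$ are commuting projections,
\item[(T3)] $1=\bigvee_{e\in E}p_e$, and $p_f=\bigvee_{e\prec f}p_e$ for all $f\in E$,
\item[(T4)] $p_u\leq\bigvee_{q\in Q}p_q$ whenever $u\C Q$ and $Q$ is finite.
\end{enumerate}
\end{dfn}

\begin{thm}\label{Hilbert}
The non-degenerate representations $\rho$ of $C^*(X)$ on $H$ are in bijection with the tight representations $v$ of $G$ on $H$. With $\pi=\rho|_{C_0(X^{(0)})}$, the bijection is determined by
\begin{equation}\label{Integrated}
p_uH=\overline{\pi(C_c(O_u))H}\qquad\text{and}\qquad\rho(a\delta_u)=v_u\pi(a).
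\end{equation}
\end{thm}

\begin{proof}
\emph{From $\rho$ to $v$.} We use \cite[Lemma 2.2]{Neshveyev}. This says that, for each open bisection $B$, there is a unique partial isometry $V_B$ with initial space $\overline{\pi(C_c(\sr[B]))H}$ such that $V_B\pi(a)=\rho(1_B*a)$ for all $a\in C_c(\sr[B])$, and that $B\mapsto V_B$ preserves products and takes inverses to adjoints. Put $v_g=V_{\Theta_g}$, so that $v_u=V_{\Theta_u}$ and $p_u=V_{O_u}$. Then (T1), (T2) and \eqref{Integrated} hold, and \eqref{Integrated} determines $v$. The map $N\mapsto V_N$ takes unions of open sets of units to joins of projections. As $\beta$ is a tight action of $G$, by Corollary \ref{Top}, (T3) and (T4) follow.

\emph{From $v$ to $\pi$.} Let $M=C(\Omega)$ be the abelian von Neumann algebra generated by the $p_u$. Here $\Omega$ is extremally disconnected, and we let $\Omega_u$ be the support of $p_u$. As $v_gv_g^*\in M$ and $v_g^*p_uv_g=p_{u\ast g}$, the map $m\mapsto v_g^*mv_g$ is a normal homomorphism of $M$ into itself. It restricts to an isomorphism $Mp_{g^{-1}}\to Mp_g$, which is induced by a homeomorphism $\alpha_g:\Omega_{\sr(g)}\to\Omega_{\rg(g)}$. Then $\alpha_u$ has domain $\Omega_u$, and these maps form a clopen system by (T1) and (T4).

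Lemma \ref{Clopen} and Proposition \ref{Stone} now give a tight action $\theta$ of $G$ on an open set $Y\subseteq\Omega$. By (T3), $Y$ is dense in $\Omega$ and each $Y_e$ is dense in $\Omega_e$. By induction on length, each $Y_u$ is dense in $\Omega_u$. Corollary \ref{Top} gives a continuous equivariant map $\varphi:Y\to X^{(0)}$ with $\varphi^{-1}[O_u]=Y_u$.

For $a\in C_0(X^{(0)})$, let $\pi(a)\in M$ be the unique continuous extension of $a\circ\varphi$ to $\Omega$. This exists because $\Omega$ is extremally disconnected. Then $\pi$ is a non-degenerate representation satisfying the first part of \eqref{Integrated}. Moreover,
\begin{equation}\label{Covariant}
\pi(a)v_u=v_um,
\end{equation}
where $m=v_u^*\pi(a)v_u\in M$ equals $a\circ\beta_u\circ\varphi$ on $Y_u$ and vanishes off $\Omega_u$.

\emph{From $\pi$ to $\rho$.} We claim that $\sum_{i=1}^na_i\delta_{u_i}=0$ implies that $S=\sum_{i=1}^nv_{u_i}\pi(a_i)$ is zero. Fix $\varepsilon>0$ and $y\in Y$. Group the indices $i$ with $\varphi(y)\in O_{u_i}$ into classes according to the germ $[u_i,\varphi(y)]$, and put each remaining index in a class of its own. For each class $I$, the function $\sum_{i\in I}\pi(a_i)$ vanishes at $y$.

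If $i$ and $j$ are in the same class, then $u_i$ and $u_j$ are linked by a sequence of moves through words $u$ with $y\in Y_u\subseteq\Omega_u$. By (T1), $v_{u_i}p=v_{u_j}p$ for any projection $p\in M$ lying below the corresponding projections $p_u$. So, for any $p$ supported in a sufficiently small clopen neighbourhood of $y$, we can collect the terms in each class to get
\[Sp=\sum_{i=1}^nv_{u_i}b_i,\qquad\text{with }b_i\in Mp\text{ and }\|b_i\|\leq\varepsilon.\]
As $Y$ is dense, there is an orthogonal family of such projections $p$ with sum $1$. Summing over this family gives $S=\sum_{i=1}^nv_{u_i}c_i$, with $c_i\in M$ and $\|c_i\|\leq\varepsilon$. So $\|S\|\leq n\varepsilon$, which proves the claim.

Thus $\rho(a\delta_u)=v_u\pi(a)$ defines a linear map. In the convolution algebra,
\[(a\delta_u)(b\delta_{u'})=((a\circ\beta_{u'})b)\delta_{u\ast u'}\qquad\text{and}\qquad(a\delta_u)^*=(\overline{a}\circ\beta_{u^{-1}})\delta_{u^{-1}}.\]
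So \eqref{Covariant} shows that $\rho$ is a $*$-homomorphism. It extends to a non-degenerate representation of $C^*(X)$ that restricts to $\pi$ and satisfies \eqref{Integrated}.

\emph{Injectivity.} It remains to show that if we start from $\rho$, pass to $v$ and then construct $\rho'$ as above, we get $\rho'=\rho$. By \eqref{Integrated}, it suffices to show that their restrictions $\pi$ and $\pi'$ agree. Both take values in the abelian algebra $\pi(C_0(X^{(0)}))''$, so let $\chi$ be a character of this algebra.

Suppose $\chi\circ\pi$ is evaluation at $T$. Take any word $u\in T$ with entries in $G$, and then $u'\prec u$ in $T$. Some $a\in C_c(O_{u'})$ has $a(T)=1$, and $\pi(a)=\pi(a)p_{u'}$, so $\chi(p_{u'})=1$. As $O_{u'}\Subset O_u$, some $b\in C_c(O_u)$ equals $1$ on $O_{u'}$. Then $\pi'(b)p_{u'}=p_{u'}$, so $\chi(\pi'(b))=1$. Hence $\chi\circ\pi'$ is evaluation at some $T'$, and $u\in T'$. Every element of $T$ lies above such a word $u$, so $T\subseteq T'$. The same argument applies with $\pi$ and $\pi'$ exchanged. Therefore $\chi\circ\pi=\chi\circ\pi'$ for all $\chi$, and $\pi=\pi'$.
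\end{proof}

When $G$ consists of the non-zero elements of an inverse semigroup in their natural order, Theorem \ref{Hilbert} is the cover-to-join form \cite{DM} of Exel's universal property \cite{Exel2008,Exel2010}. In general the operators $v_g$ lie only in the von Neumann algebra generated by $\rho$, as one would expect when $C^*(X)$ may have no non-trivial projections.

Finally, take any \'etale groupoid with locally compact Hausdorff unit space, and any ordered groupoid $G$ of its bisections as in Corollary \ref{Concrete}, such as a basis. By Theorem \ref{Hilbert}, the representations of its full C*-algebra can be read off directly from the products and compact containments in $G$.

\end{document}
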